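\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\defi[1]{\textit{#1}}
\newcommand\cS{\mathcal S}
\newcommand\cB{\mathcal B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:easy}}
\newtheorem*{thmC}{Theorem \ref{thm:dense}}

\begin{document}

\title{Greedy shellings, missing triangles, and the complexity of extendable shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure simplicial complex is extendably shellable if every partial shelling can be completed, so that the greedy algorithm always finds a shelling. We prove that recognizing this property is coNP-complete in each fixed dimension $d\geq 2$, even for vertex decomposable complexes. In dimension two we also locate the point at which the problem becomes hard. A complex on $n$ vertices that misses at most $3n-11$ triangles is extendably shellable if and only if its vertex links are connected, and this bound is sharp. With $3n+n^\varepsilon$ missing triangles the problem is already coNP-complete. The results carry over to linear quotients of monomial ideals and to deleting exposed circuits from clutters.
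\end{abstract}

\maketitle

\section{Introduction}

A shelling assembles a pure simplicial complex one facet at a time, with each new facet meeting the earlier ones in a pure complex of codimension one. The obvious way to look for a shelling is to keep adding any facet that fits. Complexes for which this procedure can never fail are called \emph{extendably shellable}, a notion that goes back to the work of Danaraj and Klee \cite{DanKle} on algorithms for shelling spheres.

Only a few general classes are known to have this property. They include the $2$-spheres \cite{DanKle}, the matroid complexes of rank three \cite{BjoEri}, and the shellable $d$-complexes with at most $d+3$ vertices \cite{CDGS}. The property fails for some shellable $2$-complexes on six vertices \cite{MorTak}, for some simplicial $4$-polytopes \cite{Zie}, and for some matroids \cite{Hal}. Bolognini and Sentinelli \cite{BolSen} recently disproved Simon's conjecture by showing that in every dimension $d\geq 3$ it fails even for the skeleton of a suitable simplex.

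The computational complexity of the neighboring notions is now understood. The basic result is due to Goaoc, Pat\'ak, Pat\'akov\'a, Tancer, and Wagner.

\begin{thm}[\cite{GPPTW}]\label{thm:GPPTW}
For every $d\geq 2$ it is NP-complete to decide whether a pure $d$-dimensional complex is shellable.
\end{thm}

The same paper shows that $k$-decomposability is NP-hard, and another proof of Theorem \ref{thm:GPPTW} appears in \cite{SanWoo}. Shellability remains hard for $3$-balls \cite{PatTan}, and Woodroofe \cite{Woo} has just shown that partitionability is NP-complete. To our knowledge the complexity of extendable shellability has not been determined in any dimension $d\geq 2$. It calls for a different kind of reduction. The property is a statement about all partial shellings, so on one side of the reduction we must show that every run of the greedy algorithm succeeds, wherever it starts. Our main result settles the question.

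\begin{thmA}
For every $d\geq 2$ it is coNP-complete to decide whether a pure $d$-dimensional complex is extendably shellable. This remains true for vertex decomposable complexes.
\end{thmA}

Vertex decomposable complexes are shellable, so the difficulty here is separate from that of finding a shelling. For $d=1$ the problem just asks whether a graph is connected.

By the theorem of Bj\"orner and Eriksson \cite{BjoEri}, the complete $2$-dimensional complex on $n$ vertices is extendably shellable. We can say exactly how many triangles may be removed from it before the property stops being a local one.

\begin{thmB}
Let $\Delta$ be a pure $2$-dimensional complex on $n$ vertices with at most $3n-11$ missing triangles. Then $\Delta$ is extendably shellable if and only if the link of every vertex is connected.
\end{thmB}

For every $n\geq 9$ there is a shellable complex with $3n-10$ missing triangles that is not extendably shellable (Example \ref{ex:strip}). Hardness sets in almost immediately after this point.

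\begin{thmC}
For every $\varepsilon>0$, extendable shellability is coNP-complete for vertex decomposable $2$-dimensional complexes on $n$ vertices with at most $3n+n^\varepsilon$ missing triangles.
\end{thmC}

We proceed as follows. Section \ref{sec:background} fixes notation and describes the partial shellings of a $2$-complex that cannot be continued. Section \ref{sec:main} contains the reduction and the proof of Theorem \ref{thm:main}. In Section \ref{sec:few} we study complexes with few missing triangles. We close with an algebraic reformulation and two open questions.

\section{Definitions and basic tools}\label{sec:background}

\subsection{Partial shellings}
All complexes are finite and are given by their lists of facets. We write $\Delta[X]$ for the subcomplex induced on a vertex set $X$, and use the same notation for graphs.

Let $\Delta$ be pure of dimension $d$. A \defi{partial shelling} of $\Delta$ is a nonempty sequence $F_1,\dots,F_k$ of distinct facets such that, for $j\geq 2$, the simplex $F_j$ meets the complex generated by $F_1,\dots,F_{j-1}$ in a pure complex of dimension $d-1$. It is a \defi{shelling} if it uses every facet. We call a partial shelling \defi{terminal} if no facet can be appended to it, and \defi{stuck} if it is terminal but not a shelling. These two properties depend only on the subcomplex that the sequence generates, and we apply the same words to that subcomplex. The complex $\Delta$ is \defi{extendably shellable} if it has no stuck partial shelling.

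A pure complex is \defi{vertex decomposable} if it is a simplex, or has a vertex whose link and deletion are both pure and vertex decomposable. Such complexes are shellable. Connected graphs, skeleta of simplices, and cones over vertex decomposable complexes are vertex decomposable \cite{ProBil}.

\subsection{Dimension two}
Let $\Delta$ be pure of dimension two. A \defi{missing triangle} is a set of three vertices that is not a facet, and $\mu(\Delta)$ denotes the number of missing triangles. The \defi{graph} of a subcomplex $\Sigma$ is its $1$-skeleton. The link of a vertex $v$ in $\Sigma$ is a graph on the neighbors of $v$, and $\Sigma$ is \defi{locally connected} if all these links are connected. It is \defi{strongly connected} if it is pure and any two triangles are joined by a chain of triangles in which consecutive members share an edge.

\begin{lemma}\label{lem:basic}
Suppose $\Sigma$ is generated by a partial shelling of $\Delta$, and its graph $G$ has $k$ vertices.
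\begin{enumerate}
\item A facet $F\notin\Sigma$ can be appended if and only if either $F$ has at least two edges in $G$, or $F$ has one edge in $G$ and the opposite vertex is not in $G$.
\item The complex $\Sigma$ is strongly connected and locally connected, and $G$ has at least $2k-3$ edges.
\item If the vertices of $G$ are split into two parts of size at least two, then at least three edges join the parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates the definition. Part (2) follows by induction. An appended triangle shares an edge with an earlier one, each of its old vertices lies on an old edge of the triangle, and a new vertex arrives with two new edges.

For (3), strong connectivity gives a triangle $F$ meeting both parts, and hence two crossing edges. If there are no others, then $F$ is the only triangle meeting both parts. One of the parts contains a single vertex of $F$. Another vertex of this part lies in a triangle contained in the part, and no chain of triangles leads from there to $F$. This is a contradiction.
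\end{proof}

By Lemma \ref{lem:basic}(1), such a subcomplex $\Sigma$ is terminal if and only if
\begin{enumerate}
\item[(T1)] every facet of $\Delta$ with an edge in $G$ has all of its vertices in $G$, and
\item[(T2)] every facet of $\Delta$ with at least two edges in $G$ belongs to $\Sigma$.
\end{enumerate}
We say that an arbitrary subcomplex is \defi{closed} in $\Delta$ if it satisfies (T2).

An \defi{induced path} will always mean a set of three vertices that spans exactly two edges, and $\pi(G)$ is the number of induced paths in $G$. The following consequence of (T2) is used throughout: \emph{every induced path in the graph of a closed subcomplex is a missing triangle of $\Delta$.} Closing induced paths is the standard way to extend a partial shelling of the complete $2$-complex; compare \cite{BjoEri} and the proof of the main theorem of \cite{Oh}.

\begin{lemma}\label{lem:paths}
Let $G$ be a connected graph on $k$ vertices that is not complete. Then every vertex lies in an induced path, and $\pi(G)\geq k-2$.
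\end{lemma}

\begin{proof}
A vertex that is adjacent to all others forms an induced path with any non-edge. Any other vertex has a vertex at distance two. For the count, start with an induced path and add the remaining vertices one at a time, keeping the graph connected. By the first statement each of them creates a new induced path.
\end{proof}

\section{The reduction and the main result}\label{sec:main}

We encode a constraint satisfaction problem by a family of partitions of one set.

\begin{defn}
A \defi{block system} $\cS$ consists of disjoint finite sets $B$ and $P$ with $|P|\geq 3$ and, for each $p\in P$, a partition $\cB_p$ of $B$ with a distinguished block $L_p$. Writing $U_p=B\setminus L_p$, we require that
\begin{enumerate}
\item[(B1)] every block has at least two elements,
\item[(B2)] $|U_p\cap U_q|\leq 1$ whenever $p\neq q$,
\item[(B3)] the sets $L_p$ cover $B$, and $O=\bigcap_{p}L_p$ has at least three elements.
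\end{enumerate}
A \defi{packing} is a choice of pairwise disjoint blocks $\beta_p\in\cB_p$, one for each $p\in P$.
\end{defn}

These conditions imply that for $p\neq q$ every block of $\cB_q$ meets $L_p$. In particular a packing uses no distinguished block, so its blocks avoid $O$.

\begin{lemma}\label{lem:sat}
It is NP-hard to decide whether a block system has a packing.
\end{lemma}

\begin{proof}
We reduce from 3-SAT with three distinct variables in each clause \cite{GarJoh}. Let $P$ be the set of all variables and all clauses. The set $B$ consists of three extra elements, two elements $(v,b)$ and $(v,b)'$ for each variable $v$ and truth value $b$, and two elements $(c,v)$ and $(c,v)'$ for each clause $c$ and variable $v$ of $c$.

For a clause $c$ the partition $\cB_c$ has the three blocks $\{(c,v),(c,v)'\}$. For a variable $v$ the partition $\cB_v$ has, for each truth value $b$, the block
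\[
\{(v,b),(v,b)'\}\cup\{(c,v): \text{setting $v=b$ makes the literal of $v$ in $c$ false}\}.
\]
In both cases the remaining elements form the distinguished block. The only nonempty intersections $U_p\cap U_q$ with $p\neq q$ are $U_c\cap U_v=\{(c,v)\}$, so (B1)--(B3) hold. A packing is the same thing as a truth assignment together with a choice of one true literal in each clause.
\end{proof}

\begin{defn}
For a block system $\cS$, let $\Delta_\cS$ be the $2$-dimensional complex on $B\cup P$ whose facets are all triples, except for those $\{p,x,y\}$ with $p\in P$ and with $x,y\in B$ in different blocks of $\cB_p$.
\end{defn}

\begin{lemma}\label{lem:vd}
The complex $\Delta_\cS$ is vertex decomposable.
\end{lemma}

\begin{proof}
Delete the vertices of $B$ one at a time, ending with two elements $o',o$ of $O$. Let $B'$ be the set remaining at some stage. Every pair in $B'\cup P$ lies in a triangle of $\Delta_\cS[B'\cup P]$. Indeed, a pair meeting $P$ can be completed by another element of $P$. A pair in $B'$ can be completed by a third element of $B'$, unless $B'=\{o',o\}$, in which case any element of $P$ will do. So all of these complexes are pure.

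The link of the next vertex $x$ contains all edges inside $P$ and all edges inside $B'\setminus\{x\}$. If $x\neq o$, it also contains the edge $po$ for any $p$ with $x\in L_p$. Hence the link is connected. At the end we are left with the complete $2$-complex on $P$.
\end{proof}

For a packing $\beta$, let $G_\beta$ be the graph in which $B$ is a clique and each $p\in P$ is adjacent exactly to the elements of $\beta_p$. Let $\Sigma_\beta$ be generated by the triangles of $G_\beta$. All of these are facets of $\Delta_\cS$.

\begin{lemma}\label{lem:stuck}
The subcomplex $\Sigma_\beta$ is generated by a stuck partial shelling of $\Delta_\cS$.
\end{lemma}

\begin{proof}
Begin with a shelling of the complete $2$-complex on $B$. For each $p$ fix $x\in\beta_p$, append the triangles $\{p,x,y\}$ with $y\in\beta_p\setminus\{x\}$, and then append the remaining triangles of $G_\beta$ at $p$. Lemma \ref{lem:basic}(1) permits each step.

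Every vertex is used, so (T1) holds. Since the blocks $\beta_p$ are disjoint, the induced paths of $G_\beta$ are the triples $\{p,x,y\}$ with $x\in\beta_p$ and $y\in B\setminus\beta_p$. These are missing triangles, so (T2) holds. Finally, no facet inside $P$ has been used.
\end{proof}

The heart of the argument is that there is no other way to get stuck. Roughly speaking, a single edge between two vertices of $P$ forces all of the remaining faces.

\begin{prop}\label{prop:rigid}
Let $\Sigma$ be a closed, connected, and locally connected subcomplex of $\Delta_\cS$ that contains every vertex. Then either $\Sigma=\Delta_\cS$, or the graph of $\Sigma$ is $G_\beta$ for some packing $\beta$.
\end{prop}

\begin{proof}
Let $G$ be the graph of $\Sigma$. Closedness gives three facts.
\begin{enumerate}
\item[(a)] The components of $G[B]$ and of $G[P]$ are cliques.
\item[(b)] Adjacent vertices of $P$ have the same neighbors in $B$, and two vertices of $P$ with a common neighbor in $B$ are adjacent.
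\item[(c)] If $x,y$ lie in the same block of $\cB_p$ and two of the edges $px,py,xy$ are in $G$, then so is the third.
\end{enumerate}
We call the components of $G[B]$ \emph{clusters}. By (b), all vertices of a component $Q$ of $G[P]$ have the same set $N(Q)$ of neighbors in $B$, and the sets $N(Q)$ are pairwise disjoint. They are nonempty because $G$ is connected. Call $Q$ \emph{large} if $|Q|\geq 2$.

If $Q=\{p\}$, then the link of $p$ is a connected graph on $N(Q)$, and each of its edges lies in a block of $\cB_p$. Hence $N(Q)$ lies in one cluster and in one block of $\cB_p$.

Suppose first that no component is large. Then deleting $P$ does not disconnect $G$, so $B$ is a single cluster. By (c) each $N(\{p\})$ is an entire block of $\cB_p$. These blocks are disjoint, so $G=G_\beta$ for a packing $\beta$.

From now on assume that there is a large component. We show that $\Sigma=\Delta_\cS$.

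\smallskip
\emph{Step 1. Let $Q$ be large, let $C$ be a cluster, and suppose that $S=C\cap N(Q)$ is nonempty and different from $C$. Then $|S|\geq 2$, and $S$ meets $L_p$ for some $p\in Q$. For every such $p$ we have $C\setminus S\subseteq U_p$.}

Take $x\in S$. The link of $x$ is connected and has vertex set $Q\cup(C\setminus\{x\})$. It therefore has an edge from $Q$ to some $x'\in C\setminus\{x\}$, and then $x'\in S$. So $|S|\geq 2$. By (B2), the set $S$ cannot lie in $U_p$ for two different $p\in Q$, which gives the second assertion. The last one follows from (c), since $C$ is a clique.

\smallskip
\emph{Step 2. There is exactly one large component $Q$, and $N(Q)$ meets every cluster.}

Suppose that a cluster $C$ meets both $N(Q)$ and $N(Q')$, for distinct large components $Q$ and $Q'$. The intersections $S$ and $S'$ are disjoint, so Step 1 applies to both. It gives some $q\in Q$ with $S'\subseteq U_q$. As $|S'|\geq 2$, condition (B2) shows that $S'$ meets $L_{p'}$ for every $p'\in Q'$. By Step 1 again, $S\subseteq U_{p'}$ for every $p'\in Q'$. This contradicts (B2), since $|S|\geq 2$ and $|Q'|\geq 2$.

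Now contract every cluster and every component of $G[P]$ to a point. The result is a connected bipartite graph in which the components that are not large are leaves. After we remove these leaves, each cluster has at most one neighbor. Connectivity now gives the claim.

\smallskip
\emph{Step 3. We have $N(Q)=B$.}

Fix $o\in O$ and let $C_0$ be its cluster. Then $o\in N(Q)$, since otherwise Step 1 applied to $C_0$ would place $o$ in some $U_p$. By (c), for each $p\in Q$ the set $N(Q)\cap L_p$ is a clique containing $o$. Hence
\begin{equation}\label{eq:core}
N(Q)\cap L_p\subseteq C_0\quad\text{for all }p\in Q.
\end{equation}

Suppose that $y\in B\setminus N(Q)$, and let $C$ be the cluster of $y$. By Steps 1 and 2, the set $C\cap N(Q)$ meets $L_p$ for some $p\in Q$, so $C=C_0$ by \eqref{eq:core}. Then $C\cap N(Q)$ contains $o$, and so it meets $L_p$ for every $p\in Q$. Choose distinct $p,q\in Q$. Step 1 and (B2) give $U_p\cap U_q=\{y\}$. As this applies to every $y\in B\setminus N(Q)$, there is only one such element.

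The block of $\cB_q$ containing $y$ lies in $U_q$ and has a second element $z$. Then $z\in N(Q)$ and $z\in L_p$, so $z\in C_0$ by \eqref{eq:core}. The edges $qz$ and $zy$ are thus in $G$, and (c) gives $y\in N(Q)$. This is a contradiction.

\smallskip
Since the sets $N(\cdot)$ are nonempty and disjoint, Step 3 implies that $Q=P$. Thus $G$ contains every edge that meets $P$. By (c) every block of every partition is a clique. Each block of $\cB_q$ meets $L_p$ for $p\neq q$, so $B$ is a single cluster. Hence $G$ is complete, and closedness gives $\Sigma=\Delta_\cS$.
\end{proof}

\begin{cor}\label{cor:iff}
The complex $\Delta_\cS$ is extendably shellable if and only if $\cS$ has no packing.
\end{cor}

\begin{proof}
One direction is Lemma \ref{lem:stuck}. For the other, let $\Sigma$ be stuck. By Lemma \ref{lem:basic}(2) and Proposition \ref{prop:rigid}, it is enough to check that $\Sigma$ contains every vertex.

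Any triangle of $\Sigma$ has an edge inside $B$ or an edge inside $P$. This edge forms a facet with every other element of $B$, so $\Sigma$ contains $B$ by (T1). If $\Sigma$ had no vertex in $P$, its graph would be the complete graph on $B$, by (T2). An edge inside $O$ would then violate (T1). So $\Sigma$ has an edge that meets $P$. This edge forms a facet with every other element of $P$, and (T1) finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
For every $d\geq 2$ it is coNP-complete to decide whether a pure $d$-dimensional complex is extendably shellable. This remains true for vertex decomposable complexes.
\end{thm}

\begin{proof}
A facet $F$ can be appended to $F_1,\dots,F_k$ exactly when, for each $i$, there is a $j$ with $|F\setminus F_j|=1$ and $F\setminus F_j\subseteq F\setminus F_i$. So a stuck partial shelling can be verified in polynomial time, and the problem is in coNP.

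The complex $\Delta_\cS$ can be written down in polynomial time. Hardness for $d=2$ therefore follows from Lemmas \ref{lem:sat} and \ref{lem:vd} and Corollary \ref{cor:iff}. Taking a cone raises the dimension by one, preserves vertex decomposability, and induces a bijection on partial shellings. This gives the result for all $d\geq 2$.
\end{proof}

\section{Complexes with few missing triangles}\label{sec:few}

\subsection{Below the threshold}
Every induced path in the graph of a stuck subcomplex uses up one missing triangle. We therefore look for a lower bound on the number of induced paths. Call a graph \defi{exceptional} if it has at most two non-edges, or if some vertex lies on all of its non-edges. Induced subgraphs of exceptional graphs are exceptional.

\begin{lemma}\label{lem:count}
Let $G$ be the graph of a shellable $2$-complex on $n$ vertices. If $G$ is not exceptional, then $\pi(G)\geq 3n-10$.
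\end{lemma}

\begin{proof}
Order the vertices by their first appearance in a shelling, and let $G_j$ be the subgraph induced on the first $j\geq 3$ of them. Each $G_j$ contains the graph of a partial shelling on the same vertices. Thus $G_j$ has minimum degree at least two and satisfies the conclusion of Lemma \ref{lem:basic}(3).

Let $v$ be the last vertex of $G_j$, where $j\geq 4$. Let $N$ and $M$ be its sets of neighbors and non-neighbors in $G_{j-1}$, so that $|N|\geq 2$. The induced paths of $G_j$ that contain $v$ correspond to the non-edges inside $N$ and the edges between $N$ and $M$.

If $G_{j-1}$ is not exceptional, there are at least three of these. For $M=\emptyset$ we use three non-edges of $G_{j-1}$. For $M=\{y\}$ we use two edges at $y$ and a non-edge avoiding $y$. For $|M|\geq 2$ we use Lemma \ref{lem:basic}(3). It remains to prove that $\pi(G_j)\geq 3j-10$ for the first $j$ such that $G_j$ is not exceptional.

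Suppose first that $G_{j-1}$ has exactly two non-edges and that they are disjoint. Then $\pi(G_{j-1})=2(j-3)$. Moreover $M\neq\emptyset$, so at least $|N||M|-2\geq j-4$ edges join $N$ and $M$. The total is at least $3j-10$.

Otherwise $G_{j-1}$ consists of a clique $K$ of size $k=j-2$ and one further vertex $u$. We must show that $\pi(G_j)\geq 3k-4$. Let $A$ and $A'$ be the sets of neighbors of $u$ and of $v$ in $K$, with sizes $a$ and $a'$. We have $a\geq 2$ and $a'\geq 1$, and $a'\geq 2$ if $uv$ is a non-edge. Since $G_j$ is not exceptional, $a,a'\leq k-1$. Now
\[
\pi(G_j)=a(k-a)+a'(k-a')+c,
\]
where $c=|A\,\triangle\, A'|$ if $uv$ is an edge and $c=|A\cap A'|$ otherwise. Call $1$ and $k-1$ the extreme values. An extreme value of $a$ or $a'$ contributes $k-1$ to the sum. Any other value contributes at least $2(k-2)$ and forces $k\geq 4$.

If neither value is extreme, the sum is at least $4k-8\geq 3k-4$.

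If exactly one is extreme, we need $c\geq 1$. When $uv$ is an edge, this holds because $a\neq a'$. When it is not, one of the two sets has $k-1$ elements and the other has at least two, so they intersect.

If both are extreme, then $a=k-1$ and we need $c\geq k-2$. When $uv$ is a non-edge we have $a'=k-1$, and the bound follows. When $uv$ is an edge we have $a'=1$, since $G_j$ has at least three non-edges, and the bound follows again.
\end{proof}

\begin{thm}\label{thm:easy}
Let $\Delta$ be a pure $2$-dimensional complex on $n$ vertices with at most $3n-11$ missing triangles. Then $\Delta$ is extendably shellable if and only if the link of every vertex is connected.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lem:basic}(2). Suppose that $\Delta$ is locally connected and that $\Sigma$ is stuck, with a graph $G$ on $k$ vertices. We show that $\mu(\Delta)\geq 3n-10$. By (T1), an edge of $G$ and a vertex outside $G$ always form a missing triangle. With (T2) this gives
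\[
\mu(\Delta)\geq (2k-3)(n-k)+\pi(G).
\]
If $3\leq k\leq n-2$, then by concavity in $k$ the first term is at least $\min\{3n-9,\,4n-14\}\geq 3n-10$.

If $k=n-1$, take a facet containing the remaining vertex. By (T1) its opposite edge is not in $G$, so $G$ is not complete. Lemma \ref{lem:paths} then gives $\mu(\Delta)\geq(2n-5)+(n-3)=3n-8$.

If $k=n$, then by Lemma \ref{lem:count} it suffices to show that $G$ is not exceptional. A facet outside $\Sigma$ has at most one edge in $G$, so $G$ has two non-edges with a common vertex $u$, both of which are edges of $\Delta$. If $G$ were exceptional, then every non-edge would contain $u$. The link of $u$ in $\Delta$ is connected and contains both neighbors and non-neighbors of $u$ in $G$. So $\Delta$ has a facet $\{u,x,y\}$ with $ux\in G$ and $uy\notin G$. Since $xy\in G$, this contradicts (T2).
\end{proof}

\begin{rem}
A disconnected vertex link accounts for at least $2(n-3)$ missing triangles. Hence every pure $2$-complex with $\mu(\Delta)\leq 2n-7$ is extendably shellable. The same hypothesis was shown in \cite{DNSVW} to imply vertex decomposability.
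\end{rem}

\begin{example}\label{ex:strip}
Let $n\geq 9$, and let $H$ be the graph on $\{1,\dots,n\}$ in which distinct $i,j$ are adjacent when $|i-j|\leq 2$. Its induced paths are the $3n-10$ triples of the forms
\[
\{i,i+1,i+3\},\qquad \{i,i+2,i+3\},\qquad \{i,i+2,i+4\}.
\]
Let $\Delta$ be the complex with exactly these missing triangles. The triangles $\{i,i+1,i+2\}$, taken in increasing order, form a stuck partial shelling.

Nevertheless $\Delta$ is shellable. Continue the single facet $\{1,2,n\}$ to a terminal partial shelling, with graph $G$. Every triple containing $1$ and $n$ is a facet. So $G$ contains all vertices, and any other vertex is adjacent to both or to neither of $1$ and $n$. If $G$ were not complete, Lemma \ref{lem:paths} would give an induced path $\{1,x,y\}$, and $\{n,x,y\}$ would be an induced path as well. Both would be missing triangles, which forces $n-4\leq x,y\leq 5$. This is impossible, so $G$ is complete and we have a shelling.
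\end{example}

\subsection{Above the threshold}
To prove hardness we pad $\Delta_\cS$ with many new vertices, at a cost of three missing triangles each. Fix distinct elements $s_4,s_5\in O$. Take new vertices $s_1,s_2,s_3$ and a nonempty set $W$ of further new vertices, and put $T=W\cup\{s_1,s_2,s_3\}$.

Let $H$ be the graph on $T\cup B$ formed by the cliques $W\cup\{s_1,s_2\}$ and $B$, together with the edges $s_is_j$ for $1\leq|i-j|\leq 2$. Its induced paths are
\begin{gather*}
ws_1s_3,\quad ws_2s_3,\quad ws_2s_4\qquad (w\in W),\\
s_1s_2s_4,\quad s_1s_3s_4,\quad s_1s_3s_5,\quad s_2s_3s_5,\quad s_2s_4s_5,\\
xs_2s_4,\quad xs_3s_4,\quad xs_3s_5\qquad (x\in B\setminus\{s_4,s_5\}).
\end{gather*}
Let $\Delta_\cS^+$ be the complex on $V=T\cup B\cup P$ whose missing triangles are these triples and the missing triangles of $\Delta_\cS$. Its subcomplex induced on $B\cup P$ is $\Delta_\cS$.

Put $Z=\{s_1,s_2,s_3,s_4\}$, and call the pairs $s_1s_3$, $s_2s_3$, $s_2s_4$ \defi{special}. From the list above we read off the following.
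\begin{enumerate}
\item[(M1)] No missing triangle meets both $T$ and $P$.
\item[(M2)] A missing triangle containing $w\in W$ consists of $w$ and a special pair.
\item[(M3)] If $y\notin Z$ forms a missing triangle with $s_1s_3$ or with $s_2s_3$, then $y\in W\cup\{s_5\}$.
\end{enumerate}

\begin{prop}\label{prop:pad}
The complex $\Delta_\cS^+$ is vertex decomposable. It is extendably shellable if and only if $\cS$ has no packing.
\end{prop}

\begin{proof}
Delete the vertices of $T$ one at a time. By (M1) each intermediate complex is pure, and in each link a vertex of $P$ is adjacent to all other vertices. So the first assertion follows from Lemma \ref{lem:vd}.

Suppose that $\beta$ is a packing. Continue the partial shelling of Lemma \ref{lem:stuck} with $s_3s_4s_5$, $s_2s_3s_4$, $s_1s_2s_3$, then the triangles $ws_1s_2$, then the triangles $ww's_1$, and then the remaining triples in $W\cup\{s_1,s_2\}$. The resulting graph is $G_\beta\cup H$. No vertex of $P$ is adjacent to $s_4$ or $s_5$, so every induced path that meets $T$ is an induced path of $H$. Thus the partial shelling is stuck.

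Conversely, let $\Sigma$ be stuck in $\Delta_\cS^+$, with graph $G$. By (T2), $G$ is not the complete graph on $V$.

\smallskip
\emph{Step 1. The graph $G$ contains every vertex.}

The special pairs do not form a triangle, so $G$ has an edge that is not special. By (T1) and (M2), $G$ contains $W$. Take a triangle $\{w,y,z\}$ of $\Sigma$ with $w\in W$. If a vertex $u$ were absent, then $uy$ and $uz$ would both be special, by (T1) and (M2). Then $\{u,y,z\}$ would be $s_1s_2s_3$ or $s_2s_3s_4$. Both are facets, which contradicts (T1).

\smallskip
\emph{Step 2. Let $w\in W$, and let $X$ consist of $w$ and its neighbors. The edges leaving $X$ are exactly the three special pairs, and $X\subseteq W\cup Z\cup\{s_5\}$.}

A non-edge inside $X$ forms an induced path with $w$, and so does an edge leaving $X$. By (M2) all such pairs are special. Fix $p\in P$. If $X=V$, then $p$ forms an induced path with any non-edge. If $V\setminus X=\{z\}$, then $z\in Z$, and $p$ forms an induced path with any edge at $z$. Both cases contradict (M1), since every special pair meets $T$. Hence $|V\setminus X|\geq 2$, and by Lemma \ref{lem:basic}(3) all three special pairs are edges leaving $X$.

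It follows that $X$ is a clique, and that $Z_1=Z\cap X$ and $Z_2=Z\setminus X$ are the sets $\{s_1,s_2\}$ and $\{s_3,s_4\}$ in some order. Any $y\in X\setminus Z$ is adjacent to exactly one of $s_1$ and $s_3$. So it forms an induced path with $s_1s_3$, and (M3) applies.

\smallskip
\emph{Step 3. The edges between $T$ and $B\cup P$ are exactly $s_2s_4$, $s_3s_4$, $s_3s_5$, and $s_4s_5$ is an edge.}

Apply Step 2 to another vertex $w'\in W$, obtaining a set $X'$. If $Z\cap X'=Z_2$, then no edge leaves $X\cup X'$. This is impossible because $X\cup X'$ avoids $P$. So $w'$ is adjacent to $Z_1$, and hence $w'\in X$. We conclude that $W\subseteq X$.

Let $Y=V\setminus(X\cup Z)$, so that $P\subseteq Y$. Every edge leaving $Y$ ends in $Z_2$. If $y\in Y$ is adjacent to one of $s_1,s_2,s_3$, then $y$ forms an induced path with $s_1s_3$ or $s_2s_3$, and so $y=s_5$ by (M3).

Follow a chain of triangles of $\Sigma$ from one that contains $w$ to one that meets $P$. The first triangle in the chain that meets $Y$ has the form $Z_2\cup\{y\}$, and by the previous paragraph $y=s_5$. In particular $s_5\in Y$ and $X=W\cup Z_1$. If $Z_2=\{s_1,s_2\}$, then every edge leaving $Y$ contains $s_5$. Since $Y\neq\{s_5\}$, the link of $s_5$ would be disconnected. Thus $Z_2=\{s_3,s_4\}$ and $T=X\cup\{s_3\}$, and the claim follows.

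\smallskip
Now let $\Sigma'=\Sigma[B\cup P]$, which is closed in $\Delta_\cS$ and contains all of its vertices. By Step 3, $T$ is attached to $\Sigma'$ only at the ends of the edge $s_4s_5$, so $\Sigma'$ is connected. Only the links of $s_4$ and $s_5$ change when $T$ is deleted. In the link of $s_4$ the deleted vertices are joined to the others only through $s_5$, and in the link of $s_5$ only through $s_4$. So $\Sigma'$ is locally connected.

Finally, $s_4$ has no neighbor $p\in P$, since $\{p,s_4,s_2\}$ would be an induced path, contrary to (M1). Hence $\Sigma'\neq\Delta_\cS$, and Proposition \ref{prop:rigid} provides a packing.
\end{proof}

\begin{thm}\label{thm:dense}
For every $\varepsilon>0$, extendable shellability is coNP-complete for vertex decomposable $2$-dimensional complexes on $n$ vertices with at most $3n+n^\varepsilon$ missing triangles.
\end{thm}

\begin{proof}
Let $m=|B|+|P|$ and take $|W|=m^{\lceil 3/\varepsilon\rceil}$. The number $n$ of vertices of $\Delta_\cS^+$ is then polynomial in $m$, and
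\[
\mu(\Delta_\cS^+)=3|W|+5+3(|B|-2)+\mu(\Delta_\cS)\leq 3n+m^3\leq 3n+n^\varepsilon.
\]
The result follows from Lemma \ref{lem:sat} and Proposition \ref{prop:pad}.
\end{proof}

\section{Concluding remarks}

Our results have a translation into commutative algebra. Let $e_1,\dots,e_k$ be distinct $r$-subsets of $[n]$. Their complements form a shelling of the complex they generate if and only if the monomials $\prod_{i\in e_j}x_i$ have linear quotients in the given order \cite[Proposition 8.2.5]{HerHib}. Dochtermann \cite{Doc} showed that this happens exactly when $e_1,\dots,e_k$ can be deleted in turn from the complete $r$-uniform clutter so that each is \emph{exposed}, that is, contained in a unique maximal clique, at the time of its deletion. Theorem \ref{thm:main} therefore gives the following.

\begin{cor}
Given $r$ and a family $\mathcal D$ of $r$-subsets of $[n]$, each of the following is coNP-complete to decide.
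\begin{enumerate}
\item Every linear quotient order on a subset of the monomials $\prod_{i\in e}x_i$, $e\in\mathcal D$, extends to a linear quotient order on all of them.
\item Starting from the complete clutter, every sequence of deletions of exposed members of $\mathcal D$ can be continued until all of $\mathcal D$ has been deleted.
\end{enumerate}
\end{cor}

Our reduction uses $r=n-3$. For $r=2$ both properties are equivalent to chordality of the complementary graph \cite{CDGS}, and so can be tested in polynomial time. We do not know the complexity for any fixed $r\geq 3$. The first open case concerns $d$-dimensional complexes on $d+4$ vertices.

The complexes constructed here are also far from being manifolds. It would be interesting to know whether extendable shellability remains coNP-complete for $3$-spheres, or for boundaries of simplicial $4$-polytopes.

\end{document}
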